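\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Chimera States in LIF Neuron Networks: Existence, Size and the Inversion of Mean Phase Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of Leaky Integrate-and-Fire (LIF) rings show chimera states whose incoherent domains are faster than the coherent ones for coupling strengths $\sigma$ below about 1, and slower above. We prove that such states exist in the continuum limit for nonlocal, diagonal and combined connectivity. For every positive $\sigma\neq1$ and all but finitely many coupling ratios we construct chimeras of infinitely many multiplicities. Their mean phase velocities are inverted exactly at $\sigma=1$. The states lie near resonances of the coupling ratio. As a resonance is approached, the coherent fraction tends to an explicit limit and the velocity gap closes logarithmically, with an explicit coefficient. At the usual parameters $\mu=1$, $u_{\rm th}=0.98$, the coherent neurons form one cluster for all $\sigma<\mu/u_{\rm th}$, $\sigma\ne1$. For stronger coupling they form several frequency-locked clusters. No phase reduction or weak-coupling assumption is used. Large finite networks follow these states over any prescribed time interval.
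\end{abstract}
\maketitle

\section{Introduction}

A ring of identical oscillators can divide into a frequency-locked part and a drifting part. This pattern, the chimera state \cite{KB,AS}, has a developed theory for sinusoidally coupled phases \cite{Om}. Through phase reduction and the Ott--Antonsen ansatz, the theory extends to quadratic integrate-and-fire and theta neurons \cite{CPM,LO}. The ansatz does not apply to Leaky Integrate-and-Fire (LIF) neurons. To our knowledge, the evidence for chimeras in LIF rings has remained numerical:
\begin{itemize}
\item Multichimeras were found for repulsive nonlocal and hierarchical coupling \cite{T16}, and later for power-law coupling \cite{PV}. Related states occur in two dimensions \cite{Sch} and in two pulse-coupled populations \cite{OPT10}.
\item Tsigkri-DeSmedt, Koulierakis, Karakos and Provata \cite{T18} simulated diagonal and combined nonlocal-diagonal connectivity. They observed that the coherent domains are the slower ones for $\sigma<1$ and the faster ones for $\sigma>1$. In a transition region near $\sigma=1$ they measured a common mean phase velocity.
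\end{itemize}

In this work we prove the existence of LIF chimeras with this inversion. We also determine a) the exact inversion point, b) the size of the coherent domains and c) the difference between the two mean phase velocities. The results concern existence. We do not prove stability against collective perturbations, and we do not claim that the particular patterns simulated in \cite{T18} belong to our families.

The construction uses several known ideas. Self-consistency between locked and drifting oscillators is due to Kuramoto and Battogtokh \cite{KB}, and perturbation from global coupling was used by Abrams and Strogatz \cite{AS}. Firing maps go back to \cite{KHR}, and domains defined by a threshold of the field to Amari \cite{Am}. A cluster of LIF neurons can attract from one side and repel from the other \cite{OPT14}. In partial synchrony, neurons leave such a cluster on one side and return on the other \cite{vV,MP}. Our main step is to balance this attraction and repulsion in the presence of a locked group. The balance fixes the size of the group and supplies the inequalities needed for a fixed-point theorem.

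Section \ref{sec:model} introduces the model and Sec.~\ref{sec:results} states the results. The chimeras are constructed in Sec.~\ref{sec:proof}, and Sec.~\ref{sec:finite} treats finite networks. The Appendix verifies the conditions on the parameters.

\section{Leaky Integrate-and-Fire ring and its continuum limit}
\label{sec:model}

Write $\theta=u_{\rm th}$ and $\gamma=1-\sigma$, with $\mu>\theta>0$ and $\sigma>0$. The network of \cite{T18} is
\begin{equation}
\frac{du_i}{dt}=\mu-u_i-\sigma(h_i-u_i)=\mu-\gamma u_i-\sigma h_i ,
\qquad u_i\to0\ \text{ when }u_i=\theta ,
\label{lif}
\end{equation}
where $h_i$ is the average potential of the neurons linked to $i$. Place the $N$ neurons on a ring $X\in\mathbb R/\mathbb Z$ and let $d\in(0,1)$ be the coupling ratio. The neighbors of $X$ fill an arc of length $d$ centered at $X$ (nonlocal), an arc of length $d$ centered at $X+\frac12$ (diagonal), or two arcs of length $d/2$ with these centers (combined).

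A \emph{state} of the continuum ring assigns to each $X$ and $t$ a probability distribution of potentials, with mean $m(X,t)$. The distributions are transported by Eq.~(\ref{lif}) with the field $h=Wm$, where $W$ averages over the neighbors. The mean phase velocity $\omega(X)$ is $2\pi$ times the long-time firing rate of a neuron driven by $h(X,\cdot)$.

We look for states of spatial period $1/q$ and put $x=qX\in\mathbb R/\mathbb Z$. Suppose that, for an integer $k\ge1$ and $0<|\delta|<1$,
\begin{equation}
\begin{array}{lll}
qd=k+\delta, & k\text{ even} &\text{(nonlocal)},\\
qd=k+\delta, & k\equiv q \pmod 2 &\text{(diagonal)},\\
qd/2=k+\delta,\quad & k,q\text{ even} &\text{(combined)}.
\end{array}
\label{res}
\end{equation}
Each arc of neighbors then covers $k$ whole periods, with an interval of length $|\delta|$ centered at $x$ added or removed. Let $\Pi$ be the average over a period and $B$ the average over $[x-b,x+b]$, where $b=|\delta|/2$. In all three cases
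\begin{equation}
W=\Pi+\eps K,\qquad K=B-\Pi,\qquad \eps=\frac{\delta}{k+\delta}.
\label{fold}
\end{equation}

\section{Effects of the coupling strength and range}
\label{sec:results}

\subsection{Cluster states}

Let $\sigma\ne1$. We start from $M\ge1$ equal clusters that fire in turn at intervals $T$ under global coupling. The case $M=1$ is complete synchronization. Set
\[
L=MT,\quad \kappa=\frac{\sigma\theta}{M},\quad E=e^{\gamma L},\quad
P_*=\frac{\theta}{1-1/E},\quad I_*=\gamma P_*>0 .
\]
Let $G_c(t)=e^{-ct}/(1-e^{-cT})$, $0<t<T$, be the $T$-periodic Green function of $\partial_t+c$. With $*$ denoting periodic convolution in time, put
\[
H=G_1*G_\gamma=\frac{G_\gamma-G_1}{\sigma},\qquad J=G_\gamma*G_\gamma,\qquad V_0=\kappa\,[H-H(0)] .
\]
Both $H$ and $J$ are Lipschitz. The derivative $H'$ jumps by 1 at $t=0$, satisfies $0<H'(0^+)<1$, and has at most one zero in $(0,T)$. Hence $V_0(t)\ge c|t|$ for $|t|\le T/2$, with $c>0$.

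To treat both signs of $\gamma$ together we use the phase $\psi=-\sgn(\gamma)\,t$, keeping the same names for functions and maps. At $\psi=0$ the left and right slopes of $V_0$ are $-\kappa p_*$ and $\kappa(1-p_*)$, which defines $p_*\in(0,1)$. Define
\begin{equation}
g(p)=\ln\frac{I_*+s}{I_*+Es},\qquad s=-\sgn(\gamma)\,\kappa\,(p-p_*).
\label{g}
\end{equation}
This will be the logarithmic expansion per spike at rank $p\in[0,1]$ within a cluster. It is strictly increasing and vanishes at $p_*$.

A neuron in the field of the clusters that fires at time $t$ fires next at $L+f_0(t)$, where $f_0$ is given by Eq.~(\ref{fire}) below with $V=V_0$. Every orbit $(t_i)_{i\in\mathbb Z}$ of $f_0$ in $(0,T)$ runs from one endpoint to the other, converging exponentially at both. Let $\Phi_{\min}$ and $\Phi_{\max}$ be the infimum and supremum over these orbits of
\begin{equation}
\Phi=\frac{J(0)}{M}+\sgn(\gamma)\sum_{i\in\mathbb Z}\,[J(-t_i)-J(0)] .
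\label{Phi}
\end{equation}
We call $(M,T_0)$ \emph{admissible} if the following hold at $T=T_0$:
\begin{itemize}
\item[(A1)] $\mathcal E(T)=\mu+\kappa H(0)-P_*$ has an isolated zero and changes sign.
\item[(A2)] $I_0=I_*+\partial_tV_0+\gamma V_0$ and $I_0-\gamma\theta$ have positive lower bounds.
\item[(A3)] $\int_0^1g(p)\,dp<0$.
\item[(A4)] $0<\Phi_{\max}<2\Phi_{\min}$.
\end{itemize}
Condition (A2) makes $g$ and $f_0$ well defined. By (A3) there are unique numbers $\ell\in(0,p_*)$ and $\Gamma>0$ with
\begin{equation}
\int_{p_*-\ell}^{p_*}g\,dp=\int_0^1g\,dp,\qquad \Gamma=\int_{p_*}^1g\,dp .
\label{ell}
\end{equation}

\begin{theorem}\label{th:adm}
Let $T_s=\ln[\mu/(\mu-\theta)]$. The pair $(1,T_s)$ is admissible if $0<\sigma<1$ and $\theta/\mu\le0.98$, and also if $1<\sigma<\mu/\theta$ and $\theta/\mu\ge0.8$. For arbitrary $\mu>\theta>0$ and positive $\sigma\neq1$, every sufficiently large $M$ belongs to an admissible pair.
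\end{theorem}

The proof is in the Appendix.

\subsection{Chimera states and the inversion at $\sigma=1$}

\begin{theorem}\label{th:main}
Let $(M,T_0)$ be admissible. There is $\delta_0>0$, independent of $q$, $k$ and the connectivity, with the following property. Suppose that Eq.~(\ref{res}) holds with $0<|\delta|<\delta_0$ and $\sgn\delta=\sgn(1-\sigma)$. Then the continuum ring has a state of some time period $T$ with exactly $q$ coherent and $q$ incoherent arcs, such that:
\begin{enumerate}
\item[(i)] On the coherent arcs the neurons fire periodically, with $\omega_{\rm coh}=2\pi/(MT)$, at times within $|\eps|^{2/3}$ of $T\mathbb Z$. Outside boundary layers of total length at most $|\delta|$, their orbits are exponentially attracting for a neuron driven by the field.
\item[(ii)] At every interior point of the incoherent arcs, $\omega(X)-\omega_{\rm coh}$ is nonzero and has the sign of $1-\sigma$.
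\item[(iii)] As $\delta\to0$, uniformly in $q$ and $k$, we have $T\to T_0$ and the total length of the coherent arcs tends to $\ell$. On the incoherent arcs, uniformly outside the boundary layers,
\begin{equation}
\frac{\omega(X)-\omega_{\rm coh}}{\omega_{\rm coh}}
=\sgn(1-\sigma)\,\frac{\Gamma+o(1)}{M(1-\ell)\,\ln(1/|\eps|)} .
\label{gap}
\end{equation}
\end{enumerate}
\end{theorem}

For $M=1$ all coherent neurons fire together, up to the error in (i). For $M>1$ the coherent neurons at each position are divided equally among $M$ clusters.

\begin{corollary}
Fix $\mu>\theta>0$, a positive $\sigma\ne1$ and any of the three connectivities. For all $d\in(0,1)$, except possibly finitely many rationals, there are such chimeras of infinitely many multiplicities $q$.
\end{corollary}

\noindent\emph{Proof.} Take $q=4n$. It suffices that $nd$ lie within $\delta_0/4$ of a positive integer, strictly on a prescribed side. This happens for infinitely many $n$ if $d$ is irrational or has reduced denominator greater than $4/\delta_0$. $\square$

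Low multiplicities also occur. Diagonal connectivity has four-headed chimeras for $d$ slightly above $\frac12$ if $\sigma<1$, and slightly below $\frac12$ if $\sigma>1$. Combined connectivity has eight-headed chimeras on the same sides of $\frac12$.

For $M=1$, Eq.~(\ref{g}) becomes
\begin{equation}
g=\ln\frac{\mu-\sigma\theta+\sigma\theta r}{\mu-\theta+\sigma\theta r}-(1-\sigma)T_s ,
\label{g1}
\end{equation}
with $r=1-p$ for $\sigma<1$ and $r=p$ for $\sigma>1$. For example, $\mu=1$, $\theta=0.98$ and $\sigma=\frac12$ give $\ell\approx0.83$ and $\Gamma\approx0.060$. The Appendix shows that, as $\sigma\to1$,
\begin{equation}
\ell\sim\frac{\sqrt{2(\sinh T_s-T_s)\,|1-\sigma|}}{T_s},\qquad \Gamma=O(|1-\sigma|).
\label{crit}
\end{equation}
Thus both the limiting coherent fraction and the coefficient of the gap vanish at the inversion. This agrees qualitatively with the transition regime of \cite{T18}.

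The value $\sigma=1$ must be excluded. There $\dot u=\mu-h\ge\mu-\theta$, and in the variable $\int^t(\mu-h)$ the map from one spike to the next is translation by $\theta$. No periodic field then has an attracting orbit, so (i) is impossible.

\section{Construction of the chimera states}
\label{sec:proof}

\subsection{Firing maps and self-consistency}

Let the input $I=\mu-\sigma h$ be $T$-periodic. Write the periodic solution of $\partial_tP+\gamma P=I$ as $P=P_*+V$. After a spike at time $t$, the potential at time $t'$ is $P(t')-P(t)e^{-\gamma(t'-t)}$. The next spike therefore occurs at $L+f(t)$, where
\begin{equation}
[P_*+EV(f(t))]\,e^{\gamma f(t)}=[P_*+V(t)]\,e^{\gamma t}.
\label{fire}
\end{equation}
We write $\asymp$ for comparability up to positive constant factors. If $f$ moves all phases forward, a \emph{pass} is the part of one of its orbits on the real line that lies in $[-T/2,T/2)$.

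\begin{lemma}\label{lem}
Suppose that $I$ and $I-\gamma\theta$ lie between two positive constants.
\begin{enumerate}
\item[(a)] The map $f$ is a bi-Lipschitz circle homeomorphism, depending continuously on $V$ in the uniform norm. Moreover $f(\psi)-\psi\asymp V(\psi)$, with the same sign.
\item[(b)] If $V(t)\neq0$ and $s$ is the mean of $\partial_tV$ between $t$ and $f(t)$, then
\[
V(f(t))/V(t)=(I_*+s)/(I_*+Es)+O(|V(t)|)\quad\text{as }V(t)\to0.
\]
\item[(c)] Let $V>0$, let $\nu$ be an invariant probability measure, and let $\rho=T^{-1}\int(f(\psi)-\psi)\,d\nu$ be the rotation number. Then $\nu/\rho$ is an average of the counting measures of passes. The values of $V$ on each step $[\psi,f(\psi)]$ are comparable, and for every interval $Y$,
\[
1+\nu(Y)/\rho\asymp1+\int_Y d\psi/V .
\]
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} The two sides of Eq.~(\ref{fire}) have derivatives $Ee^{\gamma f}(I-\gamma\theta)$ and $e^{\gamma t}I$ in their respective variables. At $f=t$ they differ by $(E-1)V(t)e^{\gamma t}$. This proves (a). Expansion gives $(I_*+Es)(f(t)-t)=(1-E)V(t)+O(V(t)^2)$, and (b) follows.

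For (c), the steps of one orbit tile the line. By invariance, every half-open step has the same mass for the periodic extension of $\nu$. Averaging over its starting point shows that this mass is $\rho$, which gives the first claim. If $\psi'$ lies in $[\psi,f(\psi)]$, then
\[
f(\psi')-\psi'=[f(\psi')-f(\psi)]+[f(\psi)-\psi']\asymp f(\psi)-\psi .
\]
Thus $V$ has comparable values on a step, and each step contributes an amount $\asymp1$ to $\int d\psi/V$. $\square$

If $V$ has a zero, then $\rho=0$ and every invariant measure is carried by the zeros of $V$. In all cases
\begin{equation}
\omega=\frac{2\pi}{L-\sgn(\gamma)\rho T}.
\label{omega}
\end{equation}

Let $n_x/M$ be the firing rate at $x$, regarded as a measure on $\mathbb R/T\mathbb Z$. We require
\begin{equation}
n_x\text{ is }f_x\text{-invariant},\qquad \int[L+f_x(t)-t]\,dn_x=L .
\label{inv}
\end{equation}
Equivalently, $n_x=\nu_x/[1-\sgn(\gamma)\rho_x/M]$ for an invariant probability $\nu_x$. With $\bar n=\int n_x\,dx$, we also require
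\begin{equation}
P=\mu+\kappa H*\bar n+S,\qquad S=\kappa\eps\,KJ*n-\sigma\eps\,G_\gamma*KS .
\label{sc}
\end{equation}

A solution of Eqs.~(\ref{inv}) and (\ref{sc}) defines a state. Indeed, at time $t$ restrict $n_x/M$ to those spikes at or before $t$ whose successors come after $t$. By Eq.~(\ref{inv}) this is a probability measure, and we take it as the law of the last spike. The mean potential obeys $\partial_tm+\gamma m=I-\theta n_x/M$, so $m=P-(\theta/M)G_\gamma*n$. Equations (\ref{fold}) and (\ref{sc}) then give $I=\mu-\sigma Wm$.

For small $\eps$ and uniformly bounded $n_x$, the equation for $S$ is solved by a Neumann series. Both $S$ and its Lipschitz constant in time are $O(|\eps|)$.

\subsection{An auxiliary fixed-point problem}

We first solve a problem with two modifications, and then show that both are inactive. Put
\[
\Lambda=\ln(1/|\eps|),\qquad w=|\eps|/\Lambda .
\]
Two small constants $\eta\le\frac12$ and $c_0$ will be chosen in Sec.~\ref{sec:space}. Constants $c,C$ may depend on them, but not on $\delta,q,k$. The symbol $o(1)$ refers to $\delta\to0$. Positions are taken in $[-\frac12,\frac12]$ and phases in $[-T/2,T/2]$.

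The unknowns are $(n,\hat p,T,a)$. Here $n=n_x\,dx$ is a measure on the torus, even in $x$, with $|\,\|n_x\|-1|\le\Lambda^{-1/2}$, and $\hat p\in[0,2]$. The numbers $T$ and $a$ range over small fixed closed intervals centered at $T_0$ and $a_0=(1-\ell)/2$. The incoherent arc will be $|x|<a$. After rescaling time to period one, the unknowns form a compact convex set, with the weak topology on measures.

\emph{First modification.} We move part of $\bar n$ to $\psi=0$. Let
\[
\lambda_-=\frac{p_*}{\max(\hat p,p_*)},\qquad
\lambda_+=\frac{1-p_*}{1-\min(\hat p,p_*)},\qquad
\lambda_0=\frac{1}{\max\left(1,\Lambda^{1/2}\int|\psi|\,d\bar n\right)} .
\]
Let $\lambda(\psi)$ equal $\lambda_0\lambda_-$ on $[-T/4,0)$ and $\lambda_0\lambda_+$ on $[0,T/4]$, with linear interpolation on the other half of the circle. Let $n^\sharp$ be $\lambda\bar n$ plus an atom at 0 that restores the total mass. It depends continuously on the unknowns, because the only discontinuity of $\lambda$ is at the atom. Also $\int|\psi|\,dn^\sharp\le\Lambda^{-1/2}$. Define
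\[
Q=\kappa H*n^\sharp+S(a,\cdot),\qquad v=Q-\min Q ,
\]
and let $\psi_0$ be a zero of $v$.

\emph{Second modification.} We constrain the spatial profile. Put $\xi=(a-|x|)/b$. Let $z_-(\xi)$ equal $-1/c_0$ for $\xi\le\eta/2$ and $c_0$ for $\xi\ge\eta$, and be linear in between. Let $z_+(\xi)=-z_-(-\xi)$. Define $V(x,\psi)-v(\psi)$ to be the point nearest to $S(x,\psi)-S(a,\psi)$ in the interval
\begin{equation}
\left[\,wz_-(\xi)-|\eps|^{1/2}v(\psi),\ \ wz_+(\xi)+|\eps|^{1/2}v(\psi)\,\right].
\label{clamp}
\end{equation}
Then $V(a,\cdot)=v$. On $\mathcal D=\{\xi\ge\eta\}$ we have $V\asymp v+w$, so these neurons drift. On $\mathcal C=\{\xi\le-\eta\}$ we have $V(x,\psi_0)\le-c_0w$, so these neurons are locked. The remaining positions are the boundary layers, of measure $4\eta b\le|\delta|$.

Uniformly in the unknowns, $V=V_0+O(\Lambda^{-1/2})$, and the associated input is $I_0*n^\sharp+o(1)$. By (A2), Lemma \ref{lem} applies with uniform constants. Since $V(x,\psi_0)\le|\eps|$ for small $\delta$, part (c) gives
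\begin{equation}
\rho_x\le C_1/\Lambda\quad\text{for all }x,
\label{rhoup}
\end{equation}
with $C_1$ independent of $\eta$ and $c_0$.

\emph{The map.} Let $\Sigma$ be the closed set of $(x,\psi)$ such that $V(x,\cdot)\ge0$ on $[-T/2,\psi]$. To $(n,\hat p,T,a)$ we assign all $(n',\hat p',T',a')$ such that $n'$ is even, is carried by $\Sigma$, satisfies Eq.~(\ref{inv}) for this $V$, and
\begin{gather*}
\bar n\big((-T/4,0)\big)\le\hat p'\le\bar n\big([-T/4,0]\big),\\
T'=\operatorname{proj}\,[T\mp(\mu+\min Q-P_*)],\qquad
a'=\operatorname{proj}\,[a+\hat p-p_*].
\end{gather*}
The projections are onto the allowed intervals. The upper sign is used if $\mathcal E$ passes from negative to positive at $T_0$.

Such an $n'$ exists. The map $(x,\psi)\mapsto(x,f_x(\psi))$ sends $\Sigma$ into itself. Time averages of the images of Lebesgue measure on $\{\psi=-T/2\}$ therefore have an even invariant limit point $\nu_x\,dx$ carried by $\Sigma$, which we normalize by Eq.~(\ref{inv}). Equation (\ref{rhoup}) gives the required mass bound.

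The assigned sets are convex. The function $V$ depends continuously on the unknowns in the uniform norm, because $B$ averages in $x$ and $H,J$ are Lipschitz. Hence the map has closed graph. The Kakutani--Fan--Glicksberg theorem \cite{Gl} states that a self-map with closed graph and nonempty convex values, on a nonempty compact convex subset of a locally convex Hausdorff space, has a fixed point. From now on we work at such a point.

Since $\mu+\min Q-P_*=\mathcal E(T)+o(1)$, condition (A1) excludes the endpoints for $T$. Consequently
\begin{equation}
\mu+\min Q=P_*,\qquad T\to T_0 .
\label{Teq}
\end{equation}

\subsection{Concentration of the firing times}

Let $F(\psi)=\bar n([-T/4,\psi])$ and $F^\sharp(\psi)=n^\sharp([-T/4,\psi])$. The mass of $n^\sharp$ outside $|\psi|\le\Lambda^{-1/4}$ is $o(1)$. The jump of $H'$ therefore gives, for all $x$ and almost all $|\psi|\le T/4$,
\begin{equation}
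\partial_\psi V(x,\psi)=\kappa\,[F^\sharp(\psi)-p_*]+O(|\psi|)+o(1).
\label{slope}
\end{equation}
The choice of $\lambda_\pm$ gives $F^\sharp(0^-)\le p_*+o(1)$ and $F^\sharp(0)\ge p_*-o(1)$.

We have $V\ge c|\psi|-C\Lambda^{-1/2}$ and $\int V\,d\nu_x\le C\rho_x$. Thus $\int|\psi|\,d\bar n\le C\Lambda^{-1/2}$. It follows that $\lambda_0\ge c$ and $\bar n\le Cn^\sharp$.

For a small fixed $\alpha>0$ put
\[
\psi_\pm=\min\{\psi:F^\sharp(\psi)\ge p_*\pm\alpha\},\qquad Z=[\psi_-,\psi_+].
\]
The interval $Z$ contains 0, has length $o(1)$, and its interior has $\bar n$-mass at most $C\alpha$. In a fixed neighborhood of 0, Eq.~(\ref{slope}) shows that the slope of $V$ is at most $-\kappa\alpha/2$ to the left of $Z$ and at least $\kappa\alpha/2$ to its right. Outside that neighborhood $V\ge c$. In particular, all minimum points of $V(x,\cdot)$ lie in $Z$.

Set $\mathcal N(Y)=\int_Yd\psi/(v+w)$, and let $\mathcal N$ be its value on the whole circle. The slope bounds give $\mathcal N(Z^c)\le C\Lambda/\alpha$. Lemma \ref{lem}(c), integrated over $\mathcal D$, and the mass bound on $Z$ give $\mathcal N(Z)\le C\alpha\mathcal N+C$. Here $C$ does not depend on $\alpha$. One small value of $\alpha$ therefore yields $\mathcal N\le C\Lambda$. Then, for every small fixed $\alpha$,
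\begin{equation}
\mathcal N(Z)\le C\alpha\Lambda+C,\qquad \rho_x\asymp1/\Lambda\ \text{ on }\mathcal D .
\label{core}
\end{equation}
Since $v$ is Lipschitz and vanishes in $Z$, we also have $\mathcal N(Z)\ge c\ln(1+c|Z|/w)$. For small $\alpha$ this gives $|Z|\le w^{2/3}$. Fixing one such $\alpha$, we obtain
\begin{equation}
V(x,\psi)\ge c|\psi|-Cw^{2/3}\quad\text{for all }x,\psi .
\label{cone}
\end{equation}
Hence all zeros of $V$ lie within $Cw^{2/3}$ of 0, and $\int|\psi|\,d\bar n\le C/\Lambda$. In particular, $\lambda_0=1$.

\subsection{Size of the coherent domains}

Let $x\in\mathcal D$. Extend $g$ slightly beyond $[0,1]$ by its formula. Lemma \ref{lem}(b) and Eq.~(\ref{slope}) give, near $\psi=0$,
\[
\left|\ln\frac{V(x,f_x(\psi))}{V(x,\psi)}-g(F^\sharp(\psi))\right|
\le C\,[F^\sharp(f_x(\psi))-F^\sharp(\psi)]+C|\psi|+o(1).
\]
Sum this along a pass. The first error telescopes, and the second has bounded sum by Eq.~(\ref{cone}) and Lemma \ref{lem}(a). The pass has $O(\Lambda)$ steps, of which $O(1)$ lie outside a fixed neighborhood of 0. Averaging over passes, we find
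\begin{equation}
\frac1{\rho_x}\int_Yg(F^\sharp)\,d\nu_x
=\ln\frac{v(\psi'')+w}{v(\psi')+w}+o(\Lambda).
\label{balance}
\end{equation}
This holds uniformly in $x\in\mathcal D$ and in intervals $Y\subset[-T/4,T/4]$ with endpoints $\psi'\le\psi''$. For the whole interval the logarithm is bounded, so $\int g(F^\sharp)\,d\nu_x=o(1)$. In other words, expansion and contraction cancel along a drifting orbit.

We next locate the locked neurons. Let $\psi_1$ be the leftmost phase with $v\le2w/c_0$, and put $Y_0=[\psi_1,\psi_0]$. For $x\in\mathcal C$, Eq.~(\ref{clamp}) and the definition of $\Sigma$ show that $\nu_x$ is carried by $[\psi_1,\psi_0)$.

The part of $Y_0$ to the left of $Z$ has length at most $Cw/\alpha$. Hence $\mathcal N(Y_0)\le C\alpha\Lambda+C/\alpha$. Since $\alpha$ is arbitrary, the drifting neurons put mass $o(1)$ in $Y_0$. Writing $p_0=F(\psi_0)$ and $\ell'=\bar n(Y_0)$, we get $\ell'=1-2a+o(1)$. Also, every atom of $\bar n$ outside $[\psi_1,\psi_0)$ has mass $o(1)$. On $Y_1=[-T/4,T/4]\setminus Y_0$ we therefore have
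\begin{equation}
\int_{Y_1}g(F^\sharp)\,d\bar n=o(1),\qquad
\int_{Y_1}g(F)\,d\bar n=\int_0^1g-\int_{p_0-\ell'}^{p_0}g+o(1).
\label{two}
\end{equation}
Finally, $\psi_0$ lies in $Z$ for every $\alpha$, so $F^\sharp(\psi_0^-)\le p_*+o(1)$ and $F^\sharp(\psi_0)\ge p_*-o(1)$.

Suppose that $\hat p\ge p_*$. Then $\lambda_+=1$ and $F^\sharp\le F+o(1)$, whence $p_0\ge p_*-o(1)$. Equations (\ref{ell}) and (\ref{two}) and the monotonicity of $g$ give
\[
\int_{p_0-\ell'}^{p_0}g\le\int_{p_*-\ell}^{p_*}g+o(1).
\]
Since $g$ is increasing and negative below $p_*$, this forces $\ell'\ge\ell-o(1)$, that is, $a\le a_0+o(1)$. If instead $\hat p\le p_*$, then $\lambda_-=1$ and $F^\sharp\ge F-o(1)$. All these inequalities reverse, and $a\ge a_0-o(1)$.

At a fixed point, $\hat p>p_*$ would place $a$ at its upper endpoint and $\hat p<p_*$ at its lower endpoint. Both are now excluded. Therefore
\begin{equation}
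\hat p=p_*,\qquad n^\sharp=\bar n,\qquad 1-2a\to\ell,\qquad p_0\to p_* .
\label{size}
\end{equation}
The first modification is inactive.

\subsection{Mean phase velocities}

The right side of Eq.~(\ref{balance}) is independent of $x$ up to $o(\Lambda)$. On each side of $Z$ the function $1/g(F)$ is monotone and bounded by $C/\alpha$. Integrating Eq.~(\ref{balance}) over its level sets shows that the $\nu_x/\rho_x$-mass of each side is also independent of $x\in\mathcal D$, up to $o(\Lambda)$. By Eq.~(\ref{core}), $Z$ contributes at most $C\alpha\Lambda+C$, and $|\psi|>T/4$ contributes $O(1)$. Since $\alpha$ is arbitrary, $1/\rho_x-1/\rho_{x'}=o(\Lambda)$ uniformly for $x,x'\in\mathcal D$.

Now use Eq.~(\ref{balance}) with $Y=(\psi_0,T/4]$, multiply by $\rho_x$ and integrate over $\mathcal D$. The left side tends to $\Gamma$ by Eq.~(\ref{size}). The right side is $\Lambda\int_{\mathcal D}\rho_x\,dx+o(1)$. Hence
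\begin{equation}
\Lambda\rho_x\to\frac{\Gamma}{1-\ell}\quad\text{uniformly on }\mathcal D .
\label{rho}
\end{equation}

\subsection{Spatial profile}
\label{sec:space}

Put $j(x)=\sgn(\gamma)\,[(J*n_x)(0)-J(0)]$. We claim that, uniformly in $x$,
\begin{equation}
j(x)=\rho_x\,[\Phi_x+o(1)]+O(w^{2/3}),\qquad\Phi_x\in[\Phi_{\min},\Phi_{\max}].
\label{j}
\end{equation}
For locked neurons this follows from Eq.~(\ref{cone}). For drifting neurons, the normalization of $n_x$ supplies the term $J(0)/M$ of Eq.~(\ref{Phi}). The rest is an average of sums over passes. Phases with $|\psi|\le\tau$ contribute at most $C\rho_x(\tau+o(1))+Cw^{2/3}$, by Eq.~(\ref{cone}) and Lemma \ref{lem}(a). For fixed $\tau>0$ the other steps are bounded in number, and $f_x\to f_0$ uniformly. Letting $\tau\to0$ proves the claim.

Let $\jmath(\xi)=\kappa\Lambda\,j(a-b\xi)$. By Eqs.~(\ref{rhoup}), (\ref{rho}) and (\ref{j}), up to uniform errors $o(1)$,
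\[
j_1\le\jmath\le j_2\ \text{ on }\mathcal D,\qquad \jmath=0\ \text{ on }\mathcal C,\qquad 0\le\jmath\le j_3\ \text{ in the layers}.
\]
Here $j_1=\kappa\Gamma\Phi_{\min}/(1-\ell)$, $j_2=\kappa\Gamma\Phi_{\max}/(1-\ell)$ and $j_3=\kappa C_1\Phi_{\max}$. These numbers do not depend on $\eta$ or $c_0$, and $j_2<2j_1$ by (A4).

We now use $\sgn\eps=\sgn\gamma$. Equation (\ref{sc}) gives $S(x,0)=\kappa|\eps|Kj(x)+O(\eps^2)$. For $0\le x\le\frac12$ the function $z=[S(x,0)-S(a,0)]/w$ therefore satisfies
\[
2z=\int_{\xi-1}^{\xi+1}\jmath-\int_{-1}^{1}\jmath+o(1).
\]
Up to $o(1)$, comparison of the two windows gives $|z|\le\max(j_2,j_3)$ and
\[
\begin{array}{ll}
2z\sgn\xi\ge j_1|\xi| & \text{for }|\xi|\le\frac12,\\[2pt]
2z\le-j_1/2 & \text{for }\xi\le-\frac12,\\[2pt]
2z\ge\min(j_1/2,\,2j_1-j_2)-2\eta j_3\quad & \text{for }\xi\ge\frac12 .
\end{array}
\]
For the last line, put $\xi'=\min(\xi,2)$. The shifted window gains at least $\xi'j_1$ and loses at most $(\xi'-1)_+j_2+2\eta j_3$.

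Choose $\eta$ so that the last bound is positive. Then choose $c_0$ so that, for small $\delta$, we have $|z|\le1/(2c_0)$ everywhere and $z\sgn\xi\ge2c_0$ for $|\xi|\ge\eta/2$. By Eq.~(\ref{cone}),
\[
S(x,\psi)-S(a,\psi)=wz+O(|\eps||\psi|)=wz+O(|\eps|\,v(\psi))+o(w).
\]
This lies in the interval (\ref{clamp}), so the second modification is inactive. With Eqs.~(\ref{Teq}) and (\ref{size}), we have solved Eqs.~(\ref{inv}) and (\ref{sc}).

It remains to count the arcs and prove attraction. For $x>0$ in a boundary layer and $\psi\in Z$, differentiation of Eq.~(\ref{sc}) gives almost everywhere
\[
\partial_xS(x,\psi)=-\frac{w}{2b}\,[\jmath(\xi+1)-\jmath(\xi-1)+o(1)]\le-\frac{j_1w}{4b}.
\]
Thus $\min_\psi V(x,\psi)$ strictly decreases across the layer, and it vanishes at $x=a$. Neurons drift exactly when $|x|<a$. Equations (\ref{omega}), (\ref{Teq}), (\ref{cone}), (\ref{size}) and (\ref{rho}) now prove (ii), (iii) and the first statement of (i).

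Finally, $\partial_tI=-\sigma W(I-\gamma m)+\kappa Wn\ge-C$ in the sense of distributions. Hence $\partial_\psi^2V\ge-C$. Let $x\in\mathcal C$ and let $\psi_x<\psi_0$ be the first zero of $V(x,\cdot)$. Then
\[
-c_0w\ge V(x,\psi_0)\ge(\psi_0-\psi_x)\,\partial_\psi V(x,\psi_x^+)-Cw^{4/3}.
\]
The right derivative at $\psi_x$ is therefore negative. So is the left derivative, which cannot exceed it. By the definition of $\Sigma$, $\nu_x$ is the point mass at $\psi_x$. By Lemma \ref{lem}(a), this fixed point is exponentially attracting. Theorem \ref{th:main} is proved. $\square$

\section{Effects of finite network size}
\label{sec:finite}

Simulations measure $\omega_i=2\pi k_i/\Delta T$, where $k_i$ is the number of spikes in a window of length $\Delta T$. The same measurement detects the states above.

\begin{proposition}
Fix a state from Theorem \ref{th:main} and $\Delta T>0$. Let $N\to\infty$ through even values, with coupling ratio tending to $d$. Independently for each $i$, draw $X_i$ uniformly from $[i/N,(i+1)/N)$ and $u_i(0)$ from the state at $X_i$. Then, with probability tending to one,
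\[
\max_i|\omega_i-\omega(X_i)|\le C/\Delta T ,
\]
where $C$ does not depend on $\Delta T$.
\end{proposition}

\noindent\emph{Proof.} Let $\tilde u_i$ start from $u_i(0)$ and be driven by $h(X_i,t)$. These copies are independent and bounded. Let $e_i(t)$ be their average over the neighbors of $i$, minus $h(X_i,t)$. It consists of a uniformly small bias and a fluctuation with fourth moment $O(N^{-2})$. A union bound shows that $e=\max_i\int_0^{\Delta T}|e_i|\,dt\to0$ in probability.

Let $U_i$ be $u_i$ plus $\theta$ times its spike count, and define $\tilde U_i$ likewise. Put
\[
\Delta_i(t)=\sup_{[0,t]}|U_i-\tilde U_i|,\qquad A_i(t)=\int_0^t|u_i-\tilde u_i|,\qquad A=e+\frac1N\sum_iA_i .
\]
Equation (\ref{lif}) gives $\Delta_i\le C(A+A_i)$. Near threshold both copies have velocity at least $(\mu-\theta)/2$, because their fields are at most $\theta$. Let $t_{il}$ be the earlier of their $l$th spike times. While $\Delta_i$ is small, the later spike follows within $C\Delta_i(t_{il})$. Hence
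\[
A_i(t)\le\int_0^t\Delta_i+C\sum_{t_{il}<t}\Delta_i(t_{il}).
\]
Each neuron has boundedly many spikes in the window. Gronwall's inequality for measures first gives $\Delta_i\le C'A$, where $C'$ denotes constants that may depend on $\Delta T$. We apply it again with the measure $dt+N^{-1}\sum_{i,l}\delta_{t_{il}}$, which has bounded mass, and get $A\le C'e$. By continuity all $\Delta_i$ stay small, so the two spike counts differ by at most one. The firing map is a circle homeomorphism, so the count of $\tilde u_i$ differs from $\omega(X_i)\Delta T/2\pi$ by an amount bounded independently of $\Delta T$. $\square$

\section{Conclusions}

We have constructed chimera states of the continuum LIF ring for nonlocal, diagonal and combined connectivity, at every positive coupling strength other than 1. Two properties follow from the construction.
\begin{enumerate}
\item The incoherent neurons are faster for $\sigma<1$ and slower for $\sigma>1$. The direction of their drift is set by the sign of the effective leak $1-\sigma$.
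\item The cancellation of expansion and contraction along drifting orbits determines the coherent fraction, Eq.~(\ref{ell}), and the velocity gap, Eq.~(\ref{gap}).
\end{enumerate}
The states lie close to cluster states, and we have not estimated $\delta_0$. Their collective stability remains open. So do the two-level chimeras of \cite{T18} and chimeras with a single phase in each coherent domain for $\sigma\ge\mu/\theta$. In that range a neuron reset just before a synchronous volley can have nonpositive velocity, and Lemma \ref{lem} no longer applies with $M=1$.

\appendix
\section{Admissibility of the cluster states}

We prove Theorem \ref{th:adm} and Eq.~(\ref{crit}). Put $\zeta=\gamma T$, $y_c(t)=(1-e^{-ct})/(1-e^{-cT})$ and $y_0=t/T$. On $[0,T]$, direct calculation gives $J(0)=T/[4\sinh^2(\zeta/2)]$ and
\begin{gather*}
V_0=\frac{\theta}{M}(y_1-y_\gamma),\qquad
J(t)=J(0)\,e^{-\gamma t}\,[1+(e^\zeta-1)t/T],\\
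J(-t)-J(0)=J(0)(1-e^{-\zeta})\,e^{\gamma t}\,(y_\gamma-y_0).
\end{gather*}
Summing Eq.~(\ref{fire}) along an orbit gives $\sum_iV_0(t_i)e^{\gamma t_i}=|P_*|(e^\zeta-1)/(E-1)$. Therefore
\begin{equation}
\Phi=\frac{J(0)}M\,[1+D_M\langle\chi\rangle],\qquad
\chi=\frac{y_\gamma-y_0}{y_1-y_\gamma},\qquad
D_M=\frac{M^2\sinh^2(\zeta/2)}{\sinh^2(M\zeta/2)}\le1 ,
\label{Phi2}
\end{equation}
where $\langle\cdot\rangle$ is the average along the orbit with weights $V_0(t_i)e^{\gamma t_i}$.

We also use a comparison rule. Suppose that two functions vanish at $0$ and $T$, and that the second has a nonvanishing second derivative. Then their ratio lies within the range of the ratio of their second derivatives. This follows from positivity of the Dirichlet Green function.

\subsection{One cluster}

For $M=1$ we have $\mathcal E=\mu-\theta/(1-e^{-T})$, so (A1) holds at $T=T_s$. Also $I_0=\mu-\sigma\mu(1-e^{-t})$. Thus $I_0\ge\mu-\sigma\theta>0$ and $I_0-\gamma\theta\ge\mu-\theta$, which is (A2). The values of $I_0$ at $t=0^\pm$ give Eq.~(\ref{g1}).

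\emph{Condition (A3).} Let $\phi(r)=\ln(\mu-\theta+\theta r)$, and let $U,U'$ be independent and uniform on $[0,1]$. Equation (\ref{g1}) reads $g=\phi(\sigma r+\gamma)-\phi(\sigma r)-\gamma[\phi(1)-\phi(0)]$. Hence
\[
\int_0^1g=\gamma\,\big[\mathbb E\,\phi'(\sigma U+\gamma U')-\mathbb E\,\phi'(U)\big].
\]
The function $\phi'$ is strictly convex. For $\sigma<1$ the bracket is negative by Jensen's inequality. For $1<\sigma<\mu/\theta$ it is positive, because $U$ is a convex combination of $\sigma U+\gamma U'$ and $U'$. This proves (A3).

As $\gamma\to0$, the same formula gives
\[
\int_0^1g\sim-\gamma^2\int_0^1\phi''(r)\,(r-\tfrac12)\,dr=-\gamma^2(\sinh T_s-T_s).
\]
Moreover $g=\gamma[\phi'(r)-T_s]+O(\gamma^2)$ in $C^1$, and $\phi''=-(\phi')^2$. Thus $g'(p_*)\sim|\gamma|T_s^2$, and Eq.~(\ref{ell}) yields Eq.~(\ref{crit}).

\emph{Condition (A4) for $\sigma>1$.} Here $T\ge\ln5$ and $|\gamma|<1/(e^T-1)\le\frac14$. The comparison rule gives
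\[
0<\frac1{1+\chi}-1=\frac{y_0-y_\gamma}{y_1-y_0}
\le\frac{\gamma^2(e^T-1)}{1-e^{-|\gamma|T}}\le\frac1T+|\gamma|<0.88 .
\]
Since $D_1=1$, Eq.~(\ref{Phi2}) gives (A4).

\emph{Condition (A4) for $\sigma<1$.} Here $T\le\ln50$. With $\beta=(e^\zeta-1)/\zeta$ and $\tau=\gamma t-1+1/\beta$,
\[
J(t)=J_{\max}(1+\tau)e^{-\tau},\qquad J_{\max}=J(0)\,\beta e^{1/\beta-1}.
\]
Thus $J-J(0)$ is nonnegative and unimodal. Any two orbits interlace, so the numbers of their points in an interval differ by at most one. Integration over level sets gives $\Phi_{\max}-\Phi_{\min}\le J_{\max}-J(0)$. It suffices to show that $\Phi_{\min}>J_{\max}-J(0)$.

If $\zeta\le2$, then $J_{\max}<1.7\,J(0)$, and $\Phi\ge J(0)$ is enough. If $\zeta>2$, then $\sigma<\frac12$, $T>2$ and $3<\beta<12.53$, so $J_{\max}<5J(0)$. In this case
\[
y_1-y_\gamma\le\frac{e^{-\gamma t}-e^{-t}}{1-e^{-T}}
\le\frac{\ln(1/\gamma)}{e\,(1-e^{-T})}\le\frac{2\sigma\ln2}{e\,(1-e^{-T})}.
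\]
Using $\sigma e^{\zeta}\le e^{T}/(eT)$, we obtain
\[
\frac{EV_0}{P_*}=(e^\zeta-1)(y_1-y_\gamma)\le\frac{2\ln2\;e^{T-2}}{T(1-e^{-T})}<2.5 ,
\]
because the last fraction increases on $[2,\ln50]$. By Eq.~(\ref{fire}), each step changes $\gamma t$ by less than $\ln3.5<1.3$. Every orbit therefore has a point $t_i$ for which $T-t_i$ corresponds to $\tau\in[-0.5,0.8]$. This interval lies inside the range of $\tau$, and on it $(1+\tau)e^{-\tau}>0.8$. Hence $\Phi_{\min}\ge0.8\,J_{\max}>J_{\max}-J(0)$.

\subsection{Many clusters}

As $M\to\infty$, locally uniformly in $L=MT>0$,
\[
\mathcal E\to\mathcal E_\infty(L)=\mu-\theta\left[\frac1L+\frac1{1-e^{-\gamma L}}-\frac1{\gamma L}\right].
\]
The limit is negative for small $L$ and positive for large $L$. Since $\mathcal E$ is analytic, (A1) holds for all large $M$, with $L$ in a fixed compact subset of $(0,\infty)$ and $\mathcal E_\infty(L)=o(1)$.

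Condition (A2) follows from $I_0=I_*+O(1/M)$ and $I_*-\gamma\theta=I_*/E$. The comparison rule gives $\chi\to\gamma/\sigma$ uniformly. Since $1+D_M\gamma/\sigma\ge\min(1,1/\sigma)$, Eq.~(\ref{Phi2}) gives (A4).

For (A3), note that $H'(0^+)=\frac12+(2-\sigma)T/12+O(T^3)$. The variable $s$ in Eq.~(\ref{g}) thus ranges over an interval of length $\kappa$ with midpoint $\kappa(2-\sigma)T/12+O(M^{-4})$. Expanding $g$ to second order in $s$ gives
\[
\int_0^1g=\frac{(1-E)\,\kappa T}{12I_*}
\left[2-\sigma-\sigma\,\frac{\sinh\gamma L}{\gamma L}\right]+O(M^{-3}).
\]
For $\sigma>1$ we have $E<1$ and the bracket is negative. For $\sigma<1$ we have $E>1$. At any limit point of $L$, the relations $\mathcal E_\infty(L)=0$ and $\mu>\theta$ imply $\sigma<\gamma L/(e^{\gamma L}-1)$. Since $\gamma L+\sinh\gamma L<2(e^{\gamma L}-1)$, the bracket is then positive. In both cases (A3) holds for all large $M$. $\square$

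\end{document}
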